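# The stochastic thin-film equation with nonlinear noise in two and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauerbrey constructed nonnegative martingale solutions of the two-dimensional stochastic thin-film equation with mobility $u^2$, for which the noise is linear. We treat the mobility $u^n$ with nonlinear noise. For $d\le3$ we obtain global solutions for every $1<n<3$ and every nonnegative initial measure. For $d=2$ we obtain finite-energy solutions for $2\le n<5$, including the no-slip case $n=3$, under an entropy condition on the data when $n>2$. We also prove results in every dimension, and a weighted energy estimate that allows compactly supported data.

## 1. Introduction and results

On $Q=(0,T)\times\mathbb T^d$, with $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, consider
$$du=-\operatorname{div}(u^n\nabla\Delta u)\,dt+\sum_k\operatorname{div}(u^{n/2}\psi_k)\circ dW^k. \tag{1}$$
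The $W^k$ are independent Brownian motions. The fields $\psi_k\in C^3(\mathbb T^d;\mathbb R^d)$ satisfy
$$\sum_k\big(\|\psi_k\|_{C^2}^2+\|\psi_k\|_{C^0}\|\psi_k\|_{C^3}\big)<\infty. \tag{N}$$
The noise of [S1] satisfies (N), with or without the symmetry condition imposed there.

### 1.1 Previous results

For $d=2$ and $n=2$, Sauerbrey [S1] proved global existence for nonnegative $H^1$ data. Metzger and Grün [MG] did so with a repulsive interface potential. To my knowledge, no global existence result is known for $d=2$, $n\ne2$, or for $d\ge3$; compare the recent review in [GOS, §2.7]. Agresti and Sauerbrey [AS] proved local well-posedness for strictly positive data in every dimension.

For $d=1$ the following is known.

- Finite-energy solutions exist for $n=2$ [GG]. For almost everywhere positive data of finite entropy, they exist for $8/3\le n<4$ [DGGG] and $2<n<3$ [S2].
- For $2<n<3$ and measure data there are very weak solutions, without an energy estimate [DGGS, S2].
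- For $2<n<3$, Grün and Klein [GK] obtain an energy estimate for compactly supported data by strengthening the Stratonovich correction term.
- With a sufficiently repulsive potential, global well-posedness holds for $0\le n<6$ [AS].

### 1.2 Solutions

Integrals without a domain are over $\mathbb T^d$. Let $\mathcal M_+$ be the finite nonnegative measures with the weak-* topology, and let $|u_0|$ denote total mass. Put
$$\mathcal B_m(u,\eta)=\int_{\{u>0\}}\Big[\tfrac12m''(u)|\nabla u|^2\nabla u\cdot\eta+\tfrac12m'(u)|\nabla u|^2\operatorname{div}\eta+m'(u)\nabla u\cdot D\eta\nabla u+m(u)\nabla u\cdot\nabla\operatorname{div}\eta\Big].$$
For smooth positive $u$, integration by parts gives $\mathcal B_m(u,\eta)=\int m(u)\nabla\Delta u\cdot\eta$. This is the weak form used in [DGG, S1]. Write $\mathcal B$ when $m(r)=r^n$. The Itô drift of (1), tested with $\varphi$, is
$$\mathcal A_\varphi(u)=\mathcal B(u,\nabla\varphi)+\sum_k\int u^{n-1}\Big[\frac{n^2}{8(n-1)}\operatorname{div}\big(\psi_k(\psi_k\cdot\nabla\varphi)\big)-\frac n4(\operatorname{div}\psi_k)\,\psi_k\cdot\nabla\varphi\Big].$$

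**Definition.** A *martingale solution* consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $W^k$ for this filtration, and a continuous adapted $\mathcal M_+$-valued process $u$. We require that almost surely
$$u\in L^2(0,T;H^1),\qquad u^{n+1}+1_{\{u>0\}}u^{n-2}|\nabla u|^3\in L^1(Q),$$
and that, for all $\varphi\in C^\infty(\mathbb T^d)$ and $t\le T$,
$$\langle u(t)-u(0),\varphi\rangle=\int_0^t\mathcal A_\varphi(u)\,ds-\sum_k\int_0^t\langle u^{n/2}\psi_k,\nabla\varphi\rangle\,dW^k. \tag{2}$$

All terms are well defined by Young's inequality. Taking $\varphi=1$ shows that mass is conserved.

We say that $\nabla\Delta u=V$ *on* $\{u>0\}$ if $\int_Qm(u)V\cdot\eta=\int_0^T\mathcal B_m(u,\eta)\,dt$ for all $m\in C_c^\infty(0,\infty)$ and $\eta\in C_c^\infty(Q;\mathbb R^d)$. This determines $V$ a.e. on $\{u>0\}$. When this derivative exists, put
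$$\mathcal E_{a,\gamma}(u)=\operatorname*{ess\,sup}_{t\le T}\ t^\gamma\!\int(u\wedge1)^a|\nabla u|^2+\int_0^Tt^\gamma\!\int_{\{u>0\}}(u\wedge1)^au^n|\nabla\Delta u|^2\,dt.$$
Otherwise put $\mathcal E_{a,\gamma}(u)=\infty$.

For $\beta\in B_n:=(0,\min\{1,n-1\})$ define
$$G_\beta(r)=\frac{r-1-\int_1^rs^{\beta+1-n}ds}{n-1-\beta},\qquad D_\beta(u)=\|\nabla^2u^{\frac{\beta+2}2}\|_2^2+\|\nabla u^{\frac{\beta+2}4}\|_4^4.$$
Then $G_\beta''=r^{\beta-n}$, $G_\beta(1)=G'_\beta(1)=0$, and $G_\beta$ grows linearly at infinity. Set
$$\mathcal S_\beta(u_0)=1+|u_0|+\int G_\beta(u_0^{\rm ac}),$$
where $u_0^{\rm ac}$ is the absolutely continuous part. For $\beta>n-2$ we have $\mathcal S_\beta(u_0)\le C(1+|u_0|)$.

Finally, with $u_0=u(0)$, the notation $Y\preceq f(u_0)$ means
$$\mathbb E[Y^q\mid u_0]\le C_q\,f(u_0)^q\quad\text{for every }q>0,$$
with constants independent of the initial law.

### 1.3 Results

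**Theorem A (arbitrary nonnegative data).** Let $d\ge1$, $1<n<3$, and let $\mu$ be a probability law on $\mathcal M_+$. If $n\ge2+3/d$, which is possible only for $d\ge4$, assume $\mu(H^1)=1$. Then (1) has a martingale solution with $u(0)\sim\mu$ such that
$$\operatorname*{ess\,sup}_{t\le T}\int G_\beta(u)+\int_0^TD_\beta(u)\,dt\preceq\mathcal S_\beta(u_0)\qquad\text{for all }\beta\in B_n. \tag{3}$$
If $n\ge2$, there is $a_0(n,d)>0$ with the following property. For each $a\in(0,a_0]$, and also for $a=0$ when $n=2$, the solution can be chosen so that
$$\mathcal E_{a,0}(u)\preceq\|\nabla u_0\|_2^2+(1+|u_0|)^3,\qquad \mathcal E_{a,\gamma}(u)\preceq(1+|u_0|)^3\quad\text{for all }\gamma>\tfrac12. \tag{4}$$

**Theorem B (finite energy).** Let $\mu$ be a law on the nonnegative functions in $H^1$. Assume one of the following.

- **(a)** $n=2$ and $d\ge1$.
- **(b)** $2<n<3$, $d\ge1$, and $\Sigma:=1+|u_0|+\int|\log u_0|<\infty$ $\mu$-a.s.
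- **(c)** $d\in\{1,2\}$, $3\le n<7-d$, and $\Sigma:=1+|u_0|+\int u_0^{-\kappa}<\infty$ $\mu$-a.s. for some $\kappa>n-3$.

In case (a) set $\Sigma=0$. Then (1) has a martingale solution with $u(0)\sim\mu$ that is weakly continuous in $H^1$, satisfies (3), and obeys
$$\sup_{t\le T}\|u(t)\|_{H^1}^2+\int_0^T\!\!\int_{\{u>0\}}u^n|\nabla\Delta u|^2\preceq\|u_0\|_{H^1}^2+\Sigma^{c} \tag{5}$$
for some $c=c(n,d,\kappa)>0$. The flux $J=1_{\{u>0\}}u^n\nabla\Delta u$ satisfies $\int_QJ\cdot\eta=\int_0^T\mathcal B(u,\eta)\,dt$ for all $\eta\in L^\infty(0,T;W^{2,\infty})$.

The main theorem of [S1] is contained in the case $n=d=2$ of Theorem B. Its $\alpha$-entropy regularity follows from (3) with $\beta=\alpha+1$. Its moment bounds follow from (5), since for $1<r<2$ the Hölder and Sobolev inequalities give
$$\|J\|_{L^2(0,T;L^r)}\le C\sup_t\|u\|_{H^1}\,\|u\nabla\Delta u\|_{L^2(\{u>0\})}.$$

**What is new.** To my knowledge, these are the first global existence results for (1) with nonlinear noise in $d\ge2$, and the first for any $n$ in $d\ge3$. Even for $d=1$, the ranges $1<n<2$ and $4\le n<6$ without a potential are new, as is (4) for $n>2$.

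I do not treat uniqueness, $n\le1$, or data vanishing on a set of positive measure when $n\ge3$. The one-dimensional very weak solutions of [DGGS, S2] allow rougher noise than (N).

### 1.4 Method and credit

The functionals $\int G_\beta$ are the $\alpha$-entropies of the deterministic theory [DGG]. Controlling the noise's energy production by their dissipation is an idea of [DGGG, S2, AS]. For $2<n<3$ this requires a finite logarithmic entropy, which excludes compactly supported data.

We insert the weight $(u\wedge1)^a$ into the energy. Its production is then controlled by an entropy that is finite for every initial measure. The resulting third-order dissipation also makes the flux integrable where $u$ is large.

Deterministic weighted energies go back to Laugesen [L]. The inequality behind their dissipation is due to Bernis, and to Grün [G1] in higher dimensions. See [GGU] for arbitrary dimension. We prove the version we need.

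The other ingredient is a finite-dimensional approximation that is compatible with both estimates and leaves the mobility unchanged. It enforces positivity by a penalty, in the spirit of the obstacle approximation in [G2].

## 2. Inequalities for smooth positive functions

Fix a smooth concave nondecreasing $\theta:[0,\infty)\to[0,1]$ with $\theta(r)=2r$ near $0$ and $\theta=1$ on $[1,\infty)$. For $0\le a\le1$ put $\rho=\theta^a$. Then
$$(r\wedge1)^a\le\rho\le2(r\wedge1)^a,\qquad 0\le r\rho'\le a\rho,\qquad |r^j\rho^{(j)}|\le C_j\,a\rho\quad(j\ge1). \tag{6}$$

We fix $a$ and an exponent $\beta_0\in B_n$ according to three cases.

- **Case I** (Theorem A with $n<2$). Take $a=0$ and $\beta_0>n-1-1/d$.
- **Case II** ($2\le n<3$). Take $a$ as in Theorem A, or $a=0$ for Theorem B. The number $a_0\le(3-n)/2$ is fixed in Lemma 2. Take $\beta_0=n-2+a$, except in the *linear case* $n=2$, $a=0$, where $\beta_0=1/2$.
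- **Case III** (Theorem B(c)). Decrease $\kappa$ so that $n-3<\kappa<\min\{n-2,4-d\}$. Take $a=0$ and $\beta_0=n-2-\kappa$.

In all cases $\mathcal S_{\beta_0}(u_0)<\infty$ $\mu$-a.s. In Theorem B(b) and (c), $\mathcal S_{\beta_0}\le C\Sigma$.

Constants $c,C$ may depend on $d$, $T$, the noise and the exponents. In this section $u$ is smooth and positive. Put
$$K=1+\|u\|_1,\quad D=D_{\beta_0}(u),\quad F=\tfrac12\int\rho(u)|\nabla u|^2,\quad I=\int\rho(u)u^n|\nabla\Delta u|^2,$$
$$\Pi=\int\rho(u)\big(u^{n-4}|\nabla u|^4+u^n\big).$$
In the linear case put $\Pi=\|u\|_{H^1}^2$ instead. Note that $D_\beta$ is comparable to $\int u^\beta|\nabla^2u|^2+u^{\beta-2}|\nabla u|^4$.

Since $u\le2\|u\|_1$ on at least half of the torus, Poincaré's inequality gives $\int u^s\le C(\|\nabla u^{s/4}\|_4^4+K^s)$ for $s>0$. Together with $|\nabla u|^2\le u^{\beta-2}|\nabla u|^4+u^{2-\beta}$, this yields
$$\int u^{\beta+2}+\|u\|_{H^1}^2\le C(D_\beta+K^3). \tag{7}$$

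Below, $\omega\ge1$ denotes a continuous increasing function that may change from line to line. For $v\ge0$, $1\le s\le\ell$ and $1\le r\le r_*:=s+\ell/d$,
$$\int v^r\le\omega(\|v\|_1)\big(1+\|\nabla v^{s/\ell}\|_\ell^\ell\big)^{\frac{r-1}{r_*-1}}. \tag{8}$$
For $r=r_*$ this is the Gagliardo–Nirenberg inequality for $v^{s/\ell}$ between $W^{1,\ell}$ and $L^{\ell/s}$. The other cases follow by interpolation with $L^1$.

Let $\sigma(r)=r^{n/2}$, $A(u)=-\operatorname{div}(u^n\nabla\Delta u)$ and $f_k(u)=\operatorname{div}(\sigma(u)\psi_k)$. For a functional $\Psi$ define
$$X_k\Psi=\Psi'(u)[f_k(u)],\qquad \mathcal G\Psi=\Psi'(u)[A(u)]+\tfrac12\sum_kX_kX_k\Psi.$$
Thus $\mathcal G$ is the formal generator of (1), and $\mathcal G\langle\cdot,\varphi\rangle=\mathcal A_\varphi$.

**Lemma 1 (entropy).** For $\beta\in B_n$ and $S=\int G_\beta(u)$,
$$\mathcal GS\le-cD_\beta+C(1+S),\qquad\sum_k|X_kS|^2\le C(1+S)^2.$$

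*Proof.* Write $\xi=\nabla u$, $\mathsf H=\nabla^2u$, and $N_0=-S'(u)[A(u)]=-\int u^\beta\xi\cdot\nabla\Delta u$. Integrating by parts in two ways gives
$$N_0=\int u^\beta(\Delta u)^2+\beta u^{\beta-1}|\xi|^2\Delta u=\int u^\beta|\mathsf H|^2+\beta u^{\beta-1}\xi\cdot\mathsf H\xi.$$
Add the first expression to twice the second, and use $\int\operatorname{div}(u^{\beta-1}|\xi|^2\xi)=0$. This gives
$$3N_0=\int u^\beta\big((\Delta u)^2+2|\mathsf H|^2\big)+\beta(1-\beta)u^{\beta-2}|\xi|^4\ge cD_\beta.$$

Let $\delta_k=\operatorname{div}\psi_k$ and $\Theta(r)=\int_1^rs^{\beta-n/2}ds$. Integration by parts gives
$$X_kS=\int\Theta(u)\delta_k,\qquad X_kX_kS=\int u^\beta\Big(\delta_k^2-\frac n{2\beta}\operatorname{div}(\delta_k\psi_k)\Big).$$
The number $n/2$ lies between $1$ and $n-1$. Hence $s^{\beta-n/2}\le1$ for $s\ge1$, and $s^{\beta-n/2}\le s^{\beta-1}+s^{\beta+1-n}$ for $s\le1$. Therefore $|\Theta(r)|+r^\beta\le C(1+G_\beta(r))$, and (N) completes the proof. ∎

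**Lemma 2 (weighted energy).** If $a_0=a_0(n,d)$ is small enough, then in all three cases
$$\mathcal GF\le-\tfrac12I+C\Pi,\qquad\sum_k|X_kF|^2\le CF\,\Pi.$$
In Case II, moreover,
$$\int\rho(u)\big(u^{n-4}|\nabla u|^6+u^{n-2}|\nabla u|^2|\nabla^2u|^2\big)\le CI,\qquad F\le CK^{2/3}I^{1/3}. \tag{9}$$

*Proof. Step 1: proof of (9), uniformly in $a\in[0,(3-n)/2]$.* The function $h(r)=\theta(r)^ar^{n-2}$ is concave, being a weighted geometric mean of $\theta$, $r$ and $1$. Let $N_1=-\int h(u)|\xi|^2\xi\cdot\nabla\Delta u$. Then
$$\begin{aligned}N_1&=\int h\big(|\xi|^2|\mathsf H|^2+2|\mathsf H\xi|^2\big)+h'|\xi|^2\,\xi\cdot\mathsf H\xi,\\ N_1&=\int h\big(|\xi|^2(\Delta u)^2+2\Delta u\,\xi\cdot\mathsf H\xi\big)+h'|\xi|^4\Delta u.\end{aligned}$$
Add four times the first identity to the second. Use $\int\operatorname{div}(h'(u)|\xi|^4\xi)=0$ and $2|\Delta u\,\xi\cdot\mathsf H\xi|\le|\xi|^2(\Delta u)^2+|\mathsf H\xi|^2$. We obtain
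$$5N_1\ge4\int h|\xi|^2|\mathsf H|^2-\int h''|\xi|^6\ge4\int h|\xi|^2|\mathsf H|^2.$$
By (6), $-(h/r)'\ge\frac{3-n}2h/r^2$. Thus $\int\operatorname{div}(h(u)u^{-1}|\xi|^4\xi)=0$ and Cauchy–Schwarz give
$$\int hu^{-2}|\xi|^6\le C\int h|\xi|^2|\mathsf H|^2.$$
Since $N_1\le I^{1/2}(\int hu^{-2}|\xi|^6)^{1/2}$, the first part of (9) follows. The second follows from
$$2F\le\Big(\int\rho u^{n-4}|\xi|^6\Big)^{1/3}\Big(\int\rho u^{(4-n)/2}\Big)^{2/3}.$$

*Step 2: the deterministic part.* We have $F'(u)=-\rho\Delta u-\frac12\rho'|\xi|^2$, so
$$F'(u)[A(u)]=-I-\int u^n\nabla\Delta u\cdot\big(\rho'\Delta u\,\xi+\rho'\mathsf H\xi+\tfrac12\rho''|\xi|^2\xi\big).$$
The last integral vanishes if $a=0$. In Case II its modulus is at most $C(n,d)\,aI$, by (6) and (9). Choose $a_0$ with $C(n,d)a_0\le1/2$.

*Step 3: the noise.* Drop the index $k$ and put $\delta=\operatorname{div}\psi$. Then $f=\sigma'\psi\cdot\xi+\sigma\delta$ and $\nabla f=\sigma'\mathsf H\psi+z$, where
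$$z=\sigma''(\psi\cdot\xi)\xi+\sigma'\big((D\psi)^T\xi+\delta\xi\big)+\sigma\nabla\delta.$$
Let $L(x,r,\xi)$ be a $C^1$ function. By the chain rule,
$$L_r\,\psi\cdot\xi+L_\xi\cdot\mathsf H\psi=\psi\cdot\big(\nabla[L(x,u,\nabla u)]-L_x\big).$$
One integration by parts therefore gives $X\int L=\int\mathcal TL$, where
$$\mathcal TL=\sigma\delta L_r-\sigma'\psi\cdot L_x-(\sigma'\delta+\sigma''\psi\cdot\xi)L+z\cdot L_\xi.$$
Again $\mathcal TL$ depends only on $(x,r,\xi)$, so the formula can be iterated.

Start with $L_0=\frac12\rho(r)|\xi|^2$. Each application of $\mathcal T$ raises the degree in $\xi$ by at most one. It raises the joint homogeneity in $(r,\xi)$ by $n/2-1$, if the factors $r^j\rho^{(j)}$ are counted as having degree zero. Also, $\mathcal TL_0$ vanishes at $\xi=0$. Third derivatives of $\psi$ enter $\mathcal T^2L_0$ only through $\sigma'\psi\cdot(\mathcal TL_0)_x$, where they are multiplied by $\psi$ itself. Hence, by (6),
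$$|\mathcal TL_0|\le C\|\psi\|_{C^2}\,\rho\sum_{j=1}^3r^{n/2+1-j}|\xi|^j,$$
$$|\mathcal T^2L_0|\le C\big(\|\psi\|_{C^2}^2+\|\psi\|_{C^0}\|\psi\|_{C^3}\big)\rho\sum_{j=0}^4r^{n-j}|\xi|^j.$$
In the linear case $\sigma''=0$, so only terms with $j\le2$ occur. Young's inequality, Cauchy–Schwarz and (N) now give $\sum_k|X_kX_kF|\le C\Pi$ and $\sum_k|X_kF|^2\le CF\Pi$. ∎

**Lemma 3 (energy production).**

- In Case I, $\Pi\le C_\varepsilon(D+K^3)$ whenever $u\ge\varepsilon$.
- In Case II, $\Pi\le C(D+K^3)$.
- In Case III, $\Pi\le CK^6(1+F)^\vartheta(1+D)$, where $\vartheta=\kappa/(4-d)<1$.

*Proof.* Write $\beta=\beta_0$. In Cases I and II we have $n\le\beta+2$. So (7) bounds $\int u^n$, and it also settles the linear case. In the remaining situations, $\rho(u)u^{n-4}\le C_\varepsilon u^{\beta-2}$ in Case I and $\rho(u)u^{n-4}\le2u^{\beta-2}$ in Case II.

In Case III, $n-4=\beta-2+\kappa$. Put $N_2=\int u^{n-4}|\nabla u|^4$. If $d=1$, then
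$$N_2\le C\|u\|_\infty^\kappa D\le CK^{\kappa/3}\|u\|_{H^1}^{2\kappa/3}D.$$
If $d=2$, the embedding $W^{1,1}\subset L^2$ and Cauchy–Schwarz give
$$\int u^\beta|\nabla u|^4\le C\big\|u^{\beta/2}|\nabla u|^2\big\|_{W^{1,1}}^2\le C\|u\|_{H^1}^2D.$$
Since $0<\kappa<2$, interpolation with $\int u^{\beta-2}|\nabla u|^4\le CD$ yields $N_2\le C\|u\|_{H^1}^\kappa D$. To conclude, use $\|u\|_{H^1}^2\le C(F+K^2)$, $\int u^n\le C(N_2+K^n)$ and $n<6$. ∎

Fix a smooth nonincreasing $\phi$ with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$. For $R\ge1$ define $m_R\in C_c^\infty(0,\infty)$ by
$$r^n=m_R(r)+r^n\phi(2Rr)+r^n\big(1-\phi(r/R)\big). \tag{10}$$
Then $m_R=r^n$ on $[1/R,R]$, and $|m_R^{(j)}|\le C_jr^{n-j}$ uniformly in $R$.

**Lemma 4 (the flux).** There is $\varsigma\in(0,1/4]$ such that, for all $R\ge1$,
$$\int u^{n-2}|\nabla u|^3+u^{n+1}\le\Xi,\qquad|\mathcal B(u,\eta)-\mathcal B_{m_R}(u,\eta)|\le R^{-\varsigma}\|\eta\|_{C^1}\,\Xi,$$
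where
$$\Xi=\begin{cases}\omega(K)(1+D)&\text{in Case I},\\ \omega(K)(1+D+I^{s_0})&\text{in Case II},\\ \omega(K+F)(1+D)&\text{in Case III}.\end{cases}$$
Here $s_0<1$, and $s_0<2/3$ if $n<2+3/d$.

*Proof.* Let $\beta=\beta_0$, $e=4n-2-3\beta$ and $\varpi(r)=\max(r,1/r)^\varsigma$. Since $\beta<n-1$, we have $n+1<2n-\beta<e$. Young's inequality gives
$$\begin{aligned}&u^{n-2}|\nabla u|^3+u^{n+1}+\varpi(u)|\Delta u|\big(u^{n-1}|\nabla u|+u^n\big)\\&\qquad\le C\big(u^\beta|\Delta u|^2+u^{\beta-2}|\nabla u|^4+1+u^{e+4\varsigma}\big).\end{aligned} \tag{11}$$
Let $m$ be either of the last two terms of (10). Then $\mathcal B_m(u,\eta)=-\int\Delta u\operatorname{div}(m(u)\eta)$, and $\varpi\ge R^\varsigma$ on the support of $m$. So (11) controls all contributions from $\{u\le1\}$. It also controls the rest once $\int u^{e+4\varsigma}$ is bounded.

In Case I, $e+4\varsigma\le\beta+2+4/d$ for small $\varsigma$, and we apply (8) with $(s,\ell)=(\beta+2,4)$. In Case III we use $H^1\subset L^r$ for all $r<\infty$.

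In Case II let $v=\max(u,1)$. By (9), $\|\nabla v^{(n+2)/6}\|_6^6\le CI$ and
$$\int_{\{u\ge1\}}u^{n-2}|\nabla u|^3+u^{n+\varsigma}|\nabla\Delta u|\le CI^{1/2}\Big(\int v^{n+2\varsigma}\Big)^{1/2}.$$
By (8) with $(s,\ell)=(n+2,6)$, both the right side and $\int v^{n+1}$ are at most $\omega(K)(1+I)^{s_0}$, where
$$s_0=\frac{nd+3+\varsigma d}{(n+1)d+6}.$$
This bounds the contribution of the last term of (10) through $\mathcal B_m(u,\eta)=\int m(u)\nabla\Delta u\cdot\eta$. For small $\varsigma$, the exponent $s_0$ has the stated properties. ∎

## 3. A finite-dimensional approximation

### 3.1 The scheme

The parameters are $\varepsilon\in(0,1/8)$, $\nu\in(0,1)$, $\lambda\ge1$ and $N\in\mathbb N$. They will be chosen in this order. Constants $C_\varepsilon$ may depend on $\varepsilon$, and constants $C_*$ on $\varepsilon,\nu,\lambda$. No constant depends on $N$ or on the initial datum.

Choose a smooth nondecreasing $\theta_\varepsilon:\mathbb R\to(0,1]$ that equals $\theta$ on $[\varepsilon,\infty)$ and is constant on $(-\infty,0]$. Put
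$$\zeta(r)=\int_0^r\theta_\varepsilon^{a/2},\qquad U=\zeta^{-1}.$$
Then $U$ is concave, $1\le U'\le C_\varepsilon$, and $U''(s)=0$ unless $0\le U(s)\le1$.

The unknown is $w$, and we set $u=U(w)$. If $a=0$, then $u=w$. From now on $F=\frac12\|\nabla w\|_2^2$, which agrees with the earlier definition when $u\ge\varepsilon$. The coefficients of (1) in the variable $w$ are
$$g_k=\zeta'(u)f_k(u),\qquad b=\zeta'(u)\Big(A(u)+\tfrac12\sum_kf_k'(u)[f_k(u)]\Big)+\tfrac12\zeta''(u)\sum_kf_k(u)^2.$$
For $\hat\Psi(w)=\Psi(U(w))$ and smooth positive $u$, the chain rule gives
$$\hat\Psi'[g_k]=X_k\Psi,\qquad\hat\Psi'[b]+\tfrac12\sum_k\hat\Psi''[g_k,g_k]=\mathcal G\Psi. \tag{12}$$

We use three regularizations.

- A scalar cutoff $\chi\in[0,1]$, which is a Lipschitz function of $(\min u,\max u)$. It equals $1$ if $2\varepsilon\le u\le\lambda$ everywhere. It vanishes unless $\varepsilon<u<2\lambda$ everywhere.
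- A smooth nonincreasing penalty $\pi$, with $\pi=1$ on $(-\infty,3\varepsilon]$ and $\pi=0$ on $[4\varepsilon,\infty)$.
- The operator $\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)$, with $p=d+4$.

Let $P_N$ be the orthogonal projection onto the space $V_N$ of real trigonometric polynomials with frequencies in $[-N,N]^d$. In this section $u_0\in\mathcal M_+$ is deterministic, with $|u_0|\le1/\varepsilon$. We solve in $V_N$
$$\begin{aligned}dw&=P_N\big[\chi^2b+\nu\Delta_pw+\lambda\pi(u)\big]dt+\chi\sum_kP_Ng_k\,dW^k,\\ w(0)&=P_N\zeta(e^{\varepsilon\Delta}u_0+2\varepsilon).\end{aligned} \tag{13}$$
Any expression multiplied by $\chi$ is set to zero when $\chi=0$. Thus the thin-film terms act only while $u$ is positive, and Section 2 applies to them.

The coefficients are locally Lipschitz on $V_N$. All except $\nu\Delta_pw$ are bounded, and $\langle\Delta_pw,w\rangle\le0$. Hence (13) has a unique global solution, and $\sup_{t\le T}\|w(t)\|_2$ has all moments. For large $N$, uniformly in $u_0$,
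$$\|u(0)-e^{\varepsilon\Delta}u_0-2\varepsilon\|_{C^1}\le\varepsilon. \tag{14}$$

Write $[Y]_q=\|Y\|_{L^q(\Omega)}$, $Y_t^*=\sup_{s\le t}|Y_s|$ and $Y^*=Y_T^*$.

**Lemma 5.** Let $Y\ge0$ be continuous with $[Y^*]_q<\infty$, where $q\ge1$. Let $B\ge0$ be a process, $H\ge0$ a random variable, and $M$ a continuous local martingale with $M_0=0$. Suppose that for all $t\le T$
$$Y_t+\int_0^tB\le H+C_0\int_0^tY+M_t,\qquad\langle M\rangle_t\le C_0Y_t^*\Big(H+\int_0^tY\Big).$$
Then $[Y^*+\int_0^TB]_q\le C(C_0,q,T)[H]_q$.

*Proof.* The Burkholder–Davis–Gundy and Young inequalities give
$$[M_t^*]_q\le\tfrac14[Y_t^*]_q+C[H]_q+C\int_0^t[Y_s^*]_q\,ds.$$
Insert this into $Y_t^*+\int_0^tB\le2(H+C_0\int_0^tY+M_t^*)$ and apply Gronwall's lemma. ∎

### 3.2 Energy inequality and projection errors

Put $\mathcal P=\int|\nabla w|^{p-2}|\nabla^2w|^2$. Integration by parts gives $\langle\Delta_pw,\Delta w\rangle\ge\mathcal P$. With $\bar w$ the mean of $w$, Hölder's inequality gives
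$$\|\Delta_pw\|_{p'}\le C\mathcal P^{1/2}\|\nabla w\|_p^{(p-2)/2},\qquad\|\nabla w\|_p^p\le\|w-\bar w\|_p\|\Delta_pw\|_{p'}.$$
By Poincaré's inequality and Ehrling's lemma, for every $\delta>0$,
$$\|\nabla w\|_p^p+\|\Delta_pw\|_{p'}^{p'}\le C\mathcal P,\qquad\|\nabla w\|_p^p\le\delta\mathcal P+C_\delta F^{p/2}. \tag{15}$$

Apply Itô's formula to $F$. We have $\Delta w\in V_N$, $\|\nabla P_Ng_k\|_2\le\|\nabla g_k\|_2$, and
$$\langle-\Delta w,\pi(u)\rangle=\int\pi'(u)U'(w)|\nabla w|^2\le0.$$
So (12) and Lemma 2 give
$$dF+\big(\tfrac12\chi^2I+\nu\mathcal P\big)dt\le C\chi^2\Pi\,dt+dM,\qquad d\langle M\rangle\le CF\chi^2\Pi\,dt. \tag{16}$$
By Lemma 5,
$$\Big[F^*+\int_0^T(\chi^2I+\nu\mathcal P)\Big]_q\le CF(0)+C\Big[\int_0^T\chi^2\Pi\Big]_q. \tag{17}$$
Now $F(0)\le C_\varepsilon$ and $\chi^2\Pi\le C_*(1+\mathcal P^{4/p})$. Since $p>4$, the last term in (17) can be absorbed. This gives a bound independent of $N$:
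$$\Big[\int_0^TZ\Big]_q\le C_*,\qquad Z:=1+\mathcal P+\chi^2\|\nabla\Delta u\|_2^2. \tag{18}$$

**Lemma 6.** Let $h\in C^3(\mathbb R)$ with $h'\in C_b^2$, and let $\varphi\in C^2(\mathbb T^d)$. Put $\Psi(u)=\int h(u)\varphi$ and $\Phi=h\circ U$. Then
$$d\Psi(u)=\Big(\chi^2\mathcal G\Psi+\big\langle\nu\Delta_pw+\lambda\pi(u),\Phi'(w)\varphi\big\rangle\Big)dt+\chi\sum_kX_k\Psi\,dW^k+d\,\mathrm{Err},$$
where $[\mathrm{Err}^*]_q\le C_*N^{-1}\|h'\|_{C_b^2}\|\varphi\|_{C^2}$.

*Proof.* Normalize both norms to be one, and put $y=(1-P_N)(\Phi'(w)\varphi)$. By Itô's formula and (12),
$$\begin{aligned}d\,\mathrm{Err}={}&-\langle y,\chi^2b+\nu\Delta_pw+\lambda\pi(u)\rangle\,dt-\chi\sum_k\langle y,g_k\rangle\,dW^k\\&+\tfrac12\chi^2\sum_k\int\Phi''(w)\varphi\big((P_Ng_k)^2-g_k^2\big)\,dt.\end{aligned}$$
We use the classical bound $\|(1-P_N)v\|_r\le C_rN^{-1}\|\nabla v\|_r$ for $1<r<\infty$, which follows from the theorems of M. Riesz and Jackson.

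By (15), $\|\nabla u\|_4\le C_*Z^{1/4}$. Also $\|\nabla^2u\|_2\le C\|\nabla\Delta u\|_2$, so $\chi\|\nabla^2u\|_2+\chi\|\nabla^2w\|_2\le C_*Z^{1/2}$. Consequently,
$$\|y\|_p\le C_*N^{-1}Z^{1/p},\qquad\chi\|\nabla y\|_2\le C_*N^{-1}Z^{1/2}.$$
Write $b=\operatorname{div}b_1+b_2$ with $b_1=-\zeta'(u)u^n\nabla\Delta u$. When $\chi\ne0$,
$$|b_2|\le C_*\big(1+|\nabla u||\nabla\Delta u|+|\nabla^2u|+|\nabla u|^2\big).$$
We therefore have
$$\chi\|b_1\|_2\le C_*Z^{1/2},\qquad\chi\|b_2\|_{4/3}\le C_*Z^{3/4},\qquad\|\Delta_pw\|_{p'}\le CZ^{1/p'},$$
$$\chi^2\sum_k\|g_k\|_{H^1}^2\le C_*Z,\qquad\chi^2\sum_k\|g_k\|_2^2\le C_*Z^{1/2}.$$
Hence the drift of $\mathrm{Err}$ is at most $C_*N^{-1}Z$ in modulus, and its quadratic variation has density at most $C_*N^{-2}Z$. Conclude by (18) and the Burkholder–Davis–Gundy inequality. ∎

### 3.3 Uniform estimates

In this subsection each estimate holds for $N\ge N_*(\varepsilon,\nu,\lambda,q)$. The threshold does not depend on $u_0$ or $\beta$.

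**Entropy.** For $\beta\in B_n$, let $h$ equal $G_\beta$ on $[\varepsilon,\infty)$, with $h''(r)=r^{\beta-n}(1-\phi(2r/\varepsilon))$ for $r>0$ and $h''=0$ otherwise. Then $h\ge0$, $|r|\le C(1+h(r))$ and $\|h'\|_{C_b^2}\le C\varepsilon^{-n-1}$. Put $S=\int h(u)$, so that $K\le C(1+S)$.

We have $U''\le0$, and $h'(u)\le0$ wherever $U''(w)\ne0$. Hence
$$\Phi''=h''(u)U'^2+h'(u)U''\ge0,\qquad\text{so}\qquad\langle\Delta_pw,\Phi'(w)\rangle\le0.$$
Moreover, $\langle\lambda\pi(u),\Phi'(w)\rangle\le-\Gamma_\varepsilon\mathcal R$, where
$$\mathcal R=\lambda\int\pi(u)U'(w),\qquad\Gamma_\varepsilon=|G_\beta'(4\varepsilon)|.$$
Since $\beta<n-1$, we have $\Gamma_\varepsilon\to\infty$ as $\varepsilon\to0$.

By (14), the bound $G'_\beta\le C$ and Jensen's inequality, $S(0)\le C\mathcal S_\beta(u_0)$. Also $S(0)\le C_\varepsilon$. Lemma 6 with $\varphi=1$, Lemma 1, and Lemma 5 with $Y=1+S$ and $H=1+S(0)+\mathrm{Err}^*$ give
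$$\Big[K^*+S^*+\int_0^T(\chi^2D_\beta+\Gamma_\varepsilon\mathcal R)\Big]_q\le\min\{C\mathcal S_\beta(u_0),C_\varepsilon\}. \tag{19}$$

**Energy.** Insert Lemma 3 and (19) into (17). In Case III, first use Young's inequality to get, for any $\delta>0$,
$$\int_0^T\chi^2\Pi\le\delta(1+F^*)+C_\delta\Big(K^*+\int_0^T\chi^2D\Big)^{7/(1-\vartheta)},$$
and absorb the first term. In all three cases we obtain
$$\Big[F^*+\nu\int_0^T\mathcal P\Big]_q\le C_\varepsilon. \tag{20}$$
By (14), $F(0)\le\|\nabla u_0\|_2^2+C\varepsilon^2$. So in Cases II and III we also obtain
$$\Big[F^*+\int_0^T\chi^2I\Big]_q\le C\big(\|\nabla u_0\|_2^2+\mathcal S_{\beta_0}(u_0)^c\big), \tag{21}$$
with $c=3$ and $c=7/(1-\vartheta)$, respectively.

In the linear case, the mean of $u$ satisfies $\bar u(t)=\bar u(0)+\int_0^t\mathcal R$, and $\Pi\le C(F+\bar u^2)$. Apply Lemma 5 to (16) with $H=F(0)+C\sup_t\bar u^2$. By (19),
$$\Big[F^*+\int_0^T\chi^2I\Big]_q\le C\|u_0\|_{H^1}^2+C(\varepsilon^2+\Gamma_\varepsilon^{-2})(1+|u_0|)^2. \tag{22}$$

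### 3.4 Choice of the parameters

Fix $\varepsilon$. By (15) and (20),
$$\nu\,\mathbb E\int_0^T\|\nabla w\|_p^p\le(\delta+\nu C_\delta)C_\varepsilon.$$
We can therefore choose $\nu=\nu(\varepsilon)$ so that, for every $\lambda$ and all large $N$,
$$\|U'\|_{C_b^1}\ \nu\,\mathbb E\int_0^T(1+\|\nabla w\|_p^p)\le\varepsilon. \tag{23}$$

Next let $\tau=|\{t\le T:\chi<1\}|$. By (19) and (23),
$$\mathbb E\int_0^T\big(\|\nabla w\|_p^p+K+\mathcal R\big)\le C_\varepsilon,$$
independently of $\lambda$. Consider a time at which this integrand is at most $L$. Since $p>d$, Morrey's inequality gives $\|u\|_{C^{1-d/p}}\le C(\varepsilon,L)$. Thus $\max u\le\lambda$ if $\lambda$ is large.

If $\min u<2\varepsilon$ at that time, then $u\le3\varepsilon$ on a ball of volume $c(\varepsilon,L)$. This gives $L\ge\mathcal R\ge\lambda c(\varepsilon,L)$, which is impossible for large $\lambda$.

So for $\lambda\ge\lambda_*(\varepsilon,L)$ we have $\chi=1$ at all such times, and $\mathbb E\tau\le C_\varepsilon/L$. Using $\tau\le T$, (20) and Hölder's inequality, choose $L$ and then $\lambda=\lambda(\varepsilon)$ so that, for large $N$,
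$$\big[(1+F^*)\tau^{1/2}\big]_{1/\varepsilon}\le\varepsilon. \tag{24}$$

Finally choose $N=N(\varepsilon)$ so large that:

- (14), (23) and (24) hold;
- (19)–(22) hold, in their respective cases, for all integers $q\le1/\varepsilon$;
- Lemma 6 with $h(r)=r$ gives $\mathbb E\,\mathrm{Err}^*\le\varepsilon\|\varphi\|_{C^2}$.

Only the parameter $\varepsilon$ remains.

### 3.5 Smoothing in Case II

Let $\gamma>1/2$. When $\chi=1$, (9) and Young's inequality give
$$\gamma t^{\gamma-1}F\le\tfrac14t^\gamma I+CKt^{\gamma-3/2}.$$
Since $t^{\gamma-1}\in L^2(0,T)$, the other times contribute at most $CF^*\tau^{1/2}$ to $\int_0^T\gamma t^{\gamma-1}F$. By (16), Lemma 5 applies to $Y=t^\gamma F$ with
$$H=C\Big(K^*+F^*\tau^{1/2}+\int_0^T\chi^2\Pi\Big).$$
Lemma 3, (19) and (24) then give, for each $q$ and all small $\varepsilon$,
$$\Big[\sup_tt^\gamma F+\int_0^Tt^\gamma\chi^2I\Big]_q\le C\mathcal S_{\beta_0}(u_0)^3. \tag{25}$$

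## 4. Proof of Theorems A and B

Let $\mu_\varepsilon$ be $\mu$ conditioned on $\{|u_0|\le1/\varepsilon\}$. Then $\mu_\varepsilon\to\mu$ in total variation. Run the scheme with a datum $u_{0,\varepsilon}\sim\mu_\varepsilon$ independent of $W=(W^k)$, and call the result $u_\varepsilon$. The estimates of Section 3 hold conditionally on the datum.

### Step 1: the approximate equation

The variables
$$\Lambda_\varepsilon=K^*+\int_0^T\chi^2\,\Xi\,dt$$
are bounded in probability as $\varepsilon\to0$. In Case I this follows from (19). In Case III, and in Case II with $H^1$ data, it follows from (19) and (21). In the remaining situation $s_0<2/3$. Choose $\gamma>1/2$ with $\gamma s_0/(1-s_0)<1$, and use (19), (25) and
$$I^{s_0}\le t^\gamma I+t^{-\gamma s_0/(1-s_0)}.$$

Lemma 6 with $h(r)=r$ gives
$$\langle u_\varepsilon(t)-u_\varepsilon(0),\varphi\rangle=\int_0^t\chi^2\mathcal A_\varphi(u_\varepsilon)\,ds-\sum_k\int_0^t\chi\langle u_\varepsilon^{n/2}\psi_k,\nabla\varphi\rangle\,dW^k+r_\varepsilon(t), \tag{26}$$
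where
$$r_\varepsilon^*\le C_\varphi\int_0^T\Big(\mathcal R+\nu\|U'\|_{C_b^1}(1+\|\nabla w\|_p^p)\Big)+\mathrm{Err}^*.$$
By (19), (23) and the choice of $N$, $r_\varepsilon^*\to0$ in probability.

### Step 2: tightness

We have $|\mathcal B_{m_R}(u,\nabla\varphi)|\le C_{R,\varphi}(1+D)^{3/4}$ and $\int(u^{n-1}+u^n)\le C_R+2R^{-1}\Xi$. By Lemma 4, for every measurable $E\subset[0,T]$ and every $R\ge1$,
$$\int_E\chi^2\Big(|\mathcal A_\varphi(u_\varepsilon)|+\int u_\varepsilon^n\Big)dt\le C_\varphi R^{-\varsigma}\Lambda_\varepsilon+C_{R,\varphi}|E|^{1/4}\Lambda_\varepsilon^{3/4}. \tag{27}$$
Thus the drift in (26) and the quadratic variation of its martingale are equicontinuous in probability. Writing the martingale as a time-changed Brownian motion shows that $\langle u_\varepsilon,\varphi\rangle$ is tight in $C[0,T]$ along any sequence $\varepsilon\to0$.

All Fourier coefficients of $u_\varepsilon(t)$ are bounded by $\Lambda_\varepsilon$, so the Fourier tails are uniformly small in $H^{-d}$. Hence $u_\varepsilon$ is tight in $C([0,T];H^{-d})$.

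By Skorokhod's theorem there are $\varepsilon_j\to0$ and copies on one probability space such that, almost surely,
$$(u_j,u_{0,j},W_j,\Lambda_j,\tau_j)\to(u,u_0,W,\Lambda,0)$$
in $C([0,T];H^{-d})\times H^{-d}\times C[0,T]^{\mathbb N}\times\mathbb R^2$. The last limit is zero by (24). Equality of laws transfers the estimates and (26) to the copies. By (14), $u(0)=u_0\sim\mu$.

The increments of $W_j$ after time $t$ are independent of $(u_j,W_j)|_{[0,t]}$, and this passes to the limit. So the $W^k$ are independent Brownian motions for the augmented filtration generated by $(u,W)$.

### Step 3: pathwise strong convergence

Fix an outcome for which the above convergence holds. Then $\sup_j\Lambda_j<\infty$. Put $v_j=1_{\{\chi_j=1\}}u_j\ge0$.

By (7), $v_j$ is bounded in $L^2(0,T;H^1)$. Also
$$\|v_j-u_j\|_{L^2(0,T;H^{-d})}\le C\Lambda_j\tau_j^{1/2}\to0.$$
By interpolation, $v_j\to u$ in $L^2(Q)$, and $0\le u\in L^2(0,T;H^1)$. Since $u$ is continuous in $H^{-d}$, it is a continuous $\mathcal M_+$-valued path.

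Let $\beta=\beta_0$. By (8), $v_j$ is bounded in $L^{\beta+2+4/d}(Q)$. Hence $v_j^{(\beta+2)/2}\to u^{(\beta+2)/2}$ in $L^2(Q)$. This sequence is bounded in $L^2(0,T;H^2)$, so it converges in $L^2(0,T;H^1)$. Consequently,
$$\nabla v_j\to\nabla u\quad\text{in measure on }\{u>0\}. \tag{28}$$
Lemma 4 and Fatou's lemma now give the integrability required in the definition of a solution.

Let $m\in C_c^\infty(0,\infty)$, and let $\eta$ be smooth on $\overline Q$. The integrand of $\mathcal B_m(v_j,\eta)$ converges in measure on $Q$, by (28) and because $m$ vanishes near zero. It is bounded in $L^{4/3}(Q)$ by the bound on $\int_0^T\chi_j^2D$. Vitali's theorem gives
$$\mathcal B_m(v_j,\eta)\to\mathcal B_m(u,\eta)\quad\text{in }L^1(0,T). \tag{29}$$

### Step 4: the equation

By (27) and $\tau_j\to0$, the times with $\chi_j<1$ contribute nothing to the limit of the drift in (26). At the other times, replacing $\mathcal B$ by $\mathcal B_{m_R}$ changes the time integral by at most $C_\varphi R^{-\varsigma}\Lambda_j$. For the limit function, $\mathcal B_{m_R}(u,\nabla\varphi)\to\mathcal B(u,\nabla\varphi)$ in $L^1(0,T)$ by dominated convergence. Use (29), letting $j\to\infty$ and then $R\to\infty$. Since also $v_j^{n-1}\to u^{n-1}$ in $L^1(Q)$, we obtain
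$$\chi_j^2\mathcal A_\varphi(u_j)\to\mathcal A_\varphi(u)\quad\text{in }L^1(0,T).$$

The bound $\int_Q\chi_j^2u_j^{n+1}\le\Lambda_j$ and Vitali's theorem give $\chi_ju_j^{n/2}\to u^{n/2}$ in $L^2(Q)$. So the stochastic integrands in (26) converge almost surely in $L^2(0,T;\ell^2)$.

We use the following standard fact [DGT, Lemma 2.1]. Let $W_j$ and $W$ be cylindrical Wiener processes on $\ell^2$, and let $Y_j$ and $Y$ be predictable for the respective filtrations. Suppose that, in probability, $W_j^k\to W^k$ uniformly for each $k$ and $Y_j\to Y$ in $L^2(0,T;\ell^2)$. Then $\int_0^\cdot Y_j\,dW_j\to\int_0^\cdot Y\,dW$ in probability in $L^2(0,T)$.

Passing to the limit in (26) gives (2) for almost every $t$, and then for every $t$ by continuity. Thus $u$ is a martingale solution.

### Step 5: the estimates

We claim that, almost surely, the left side of (3) is at most the lower limit of the random variables estimated in (19). Likewise, $\mathcal E_{a,\gamma}(u)$ is at most twice the lower limit of those in (21) and (22) if $\gamma=0$, and of those in (25) if $\gamma>1/2$.

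Fix an outcome and a subsequence realizing the lower limit, which we may assume is finite. The term $\int_0^TD_\beta$ is handled by weak lower semicontinuity. For the essential suprema, apply Fatou's lemma on arbitrary time intervals, using (28) and $\nabla u=0$ a.e. on $\{u=0\}$.

For the third derivatives, pass to a further subsequence such that
$$1_{\{\chi_j=1\}}\big(t^\gamma\rho(u_j)u_j^n\big)^{1/2}\nabla\Delta u_j\rightharpoonup\tilde V\quad\text{in }L^2(Q).$$
For $m\in C_c^\infty(0,\infty)$, the factors $m(v_j)(\rho(v_j)v_j^n)^{-1/2}$ converge boundedly in measure. By (29),
$$\nabla\Delta u=\big(t^\gamma\rho(u)u^n\big)^{-1/2}\tilde V\quad\text{on }\{u>0\}.$$
Weak lower semicontinuity and (6) prove the claim.

It remains to pass the conditional moments to the limit. In each instance we have $Y\le\liminf_jY_j$ and $\mathbb E[Y_j^q\mid u_{0,j}]\le f_j(u_{0,j})$ for large $j$, where $f_j\to f$ pointwise. Let $L>0$, and let $g\ge0$ be bounded and continuous on $H^{-d}$. Fatou's lemma and convergence in total variation give
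$$\mathbb E\big[(Y^q\wedge L)\,g(u_0)\big]\le\liminf_j\int(f_j\wedge L)\,g\,d\mu_{\varepsilon_j}=\int(f\wedge L)\,g\,d\mu.$$
Since $g$ and $L$ are arbitrary, $\mathbb E[Y^q\mid u_0]\le f(u_0)$. This holds for integer $q$, and Jensen's inequality gives all $q>0$.

We have proved (3) and (4), and hence Theorem A. Under the hypotheses of Theorem B we have also proved
$$\mathcal E_{0,0}(u)\preceq\|u_0\|_{H^1}^2+\Sigma^c.$$
By mass conservation, $u\in L^\infty(0,T;H^1)\cap C([0,T];H^{-d})$. So $u$ is weakly continuous in $H^1$, and (5) follows.

Finally, $J\in L^1(Q)$ by Cauchy–Schwarz. Take $m=m_R$ in the definition of $\nabla\Delta u$ and let $R\to\infty$. This gives the identity for $J$ when $\eta\in C_c^\infty(Q;\mathbb R^d)$. It extends to $\eta\in L^\infty(0,T;W^{2,\infty})$ by mollification and dominated convergence. The identity also shows that $J$ is adapted. This proves Theorem B. ∎
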